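# Nonlocal pair correlations in one-dimensional contact gases: all cluster orders, arbitrary spin, and rigorous finite-size bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the thermal pair correlation of $N$ particles with repulsive contact interactions on a ring of length $L$, for any coupling, either statistics, and any number of internal states. Starting from a sum over crossing world lines that is exact at every temperature, we show that the nonwrapping lines form a classical gas of hard rods. Its solution gives the cluster functions of all orders in one formula. We prove that the resulting fixed-$N$ expression has an error exponentially small in $N$ up to degeneracy $N\lambda_T/L=2$, uniformly in distance, coupling, and spin. At fixed $N$ the leading error scales as $\exp(-\pi L^2/N\lambda_T^2)$, does not depend on the coupling, and is removed by an elementary correction. We also prove that some bound on the degeneracy is necessary. In the thermodynamic limit the expansion converges, and we give its second-order term.

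## I. INTRODUCTION

The pair correlation function $g_2(r)$ shows how exchange and interactions compete in a quantum gas, and it can be measured at nonzero separation [1]. For the Lieb-Liniger (LL) gas [2] its local value follows from exact thermodynamics [3]. Its dependence on $r$ has been obtained perturbatively [4,5] and numerically [6]. All-order series and multiple-integral representations also exist [7]. They concern scalar bosons in infinite volume and, to our knowledge, come without error bounds. For two components, determinant formulas are known at infinite repulsion [8].

Geiger, Hummel, Urbina, and Richter [9] treated a fixed number of scalar bosons at arbitrary coupling. Using a short-time cluster expansion, developed further for spectra in [10], they wrote $g_2$ as a rational function of $\lambda_T/L$, where $\lambda_T$ is the thermal wavelength. They computed its coefficients analytically for clusters of up to three particles and extracted those for four and five from numerical data. This gave the thermodynamic limit to first order in $n=N\lambda_T/L$. The accuracy was tested numerically for $N\le5$.

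In this paper we determine the coefficients for all cluster sizes, extend them to bosons and fermions with internal states, and prove error bounds that hold for all $N$. We also identify the leading correction and show that the approximation must fail at large $n$.

Several ingredients are borrowed. The propagator follows the construction of Tracy and Widom [11], with Yang's scattering matrix [12] and a sum over the affine symmetric group like the one used for lattice models on a ring in [13]. The closest finite-size result is that of Kato and Wadati [14]. They computed the scalar LL partition function by Poisson summation and contour shifts, and found Gaussian corrections at fixed $N$. They did not treat correlations or uniformity in $N$. Winding numbers are a standard path-integral tool [15], and classical hard rods were solved long ago [16]. The new steps are the reduction of the quantum problem to hard rods and the results drawn from it.

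Section II introduces the world lines and derives the cluster functions. Section III applies them to finite rings and to the thermodynamic limit. The proofs are in the appendices.

## II. WORLD LINES AND THE CLUSTER EXPANSION

### A. The model

We consider $N\ge2$ bosons ($\eta=1$) or fermions ($\eta=-1$) with $\kappa$ internal states and

$$
H=-\sum_j\partial_j^2+2c\sum_{i<j}\delta(x_i-x_j),\qquad 0\le c\le\infty. \tag{1}
$$

The LL gas has $\kappa=\eta=1$, and the Gaudin-Yang gas has $\kappa=2$, $\eta=-1$. We set $\hbar=2m=1$ and $\lambda_T=\sqrt{4\pi\beta}=1$, so that $n=N/L$.

Traces over internal states are normalized by $\operatorname{tr}1=1$, and accordingly $Z=\kappa^{-N}\operatorname{Tr}e^{-\beta H}$. We write

$$
g_2(r)=\frac{\mathcal N(r)}{n^2Z},
$$

where $\mathcal N/Z$ is the pair density summed over internal states. Finally, $G_j(d)=j^{-1/2}e^{-\pi d^2/j}$ and $G=G_1$.

### B. An exact sum over world lines

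Order the positions and extend them by $x_{j+N}=x_j+L$. An affine permutation is a bijection $w$ of $\mathbb Z$ with $w(j+N)=w(j)+N$. We picture it as straight lines from $x_j$ to $x_{w(j)}$, with displacements $d_j=x_{w(j)}-x_j$. Its winding number $W$ is defined by $\sum_{j=1}^Nd_j=WL$. A *crossing* is a pair $i<j$ with $1\le i\le N$ and $w(i)>w(j)$.

These permutations are generated by the periodic exchanges $s_j$ of $j$ and $j+1$, and by $\tau:j\mapsto j+1$. Let $P_j$ be $\eta$ times the exchange of the internal states $j$ and $j+1$ (mod $N$). Let $C$ be $\eta^{N-1}$ times the cyclic shift $j\to j+1$ of these states. With $k_{j+N}=k_j$, define

$$
Y_j(v)=\frac{vP_j-ic}{v+ic}, \tag{2}
$$

$$
Y_{\rm id}=1,\qquad Y_{\tau w}=CY_w,\qquad Y_{s_jw}=Y_j\big(k_{w^{-1}(j)}-k_{w^{-1}(j+1)}\big)Y_w. \tag{3}
$$

These rules are consistent because of $Y_j(v)Y_j(-v)=1$, the Yang-Baxter equation [12], and $CP_jC^{-1}=P_{j+1}$. A reduced word for $w$ expresses $Y_w(k)$ as $C^W$ times one factor $Y(k_i-k_j)$ per crossing [17]. For the LL gas each factor is the number $(k_i-k_j-ic)/(k_i-k_j+ic)$.

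The weight of $w$ is

$$
K_w(x)=\big\langle\operatorname{tr}Y_w(q+2\pi i\,d)\big\rangle_q\,\prod_{j=1}^NG(d_j), \tag{4}
$$

where the $q_j$ are independent centered Gaussians of variance $2\pi$. Appendix A proves that, at every temperature,

$$
Z=\sum_w\int dx\,K_w,\qquad
\mathcal N(r)=\sum_w\int dx\,K_w\sum_{i\ne j}\delta(x_i)\delta(x_j-r). \tag{5}
$$

The integrals run over $0\le x_1<\dots<x_N<L$, and the $\delta$ functions are periodic.

Two inequalities, proved in the same appendix, control these sums:

$$
|K_w(x)|\le\prod_jG(d_j), \tag{6}
$$

$$
\Big|\sum_{w:\,W(w)=W}K_w(x)\Big|\le e^{-\pi W^2L^2/N}\sum_{w:\,W(w)=0}K_w(x). \tag{7}
$$

By Eq. (6), each term is bounded by the corresponding term of the scalar ideal Bose gas. In particular, keeping only the finitely many $w$ with $|w(j)-j|<MN$ changes $Z$ and $\mathcal N/2n^2$ by at most $2^{N/2}e^{2L-\pi M^2L^2/2}$ (Appendix C).

### C. Hard rods

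Call a gap between neighboring particles a *cut* if no line passes over it. The cuts divide $w$ into blocks. Each block is an indecomposable permutation, meaning that it maps no proper initial segment to itself.

Lines in different blocks do not cross, and different blocks involve different momenta and internal states. The weight (4) therefore factorizes. The only remaining interaction is that blocks cannot overlap, so they are hard rods.

A rod of $m$ particles at $0=x_1<\dots<x_m=\ell$ has the weight

$$
\omega_m(x)=\sum_{w\in S_m\ \text{indecomposable}}K_w(x),\qquad \omega_1=1. \tag{8}
$$

There are 1, 3, and 13 terms for $m=2,3,4$. The weights need not be positive. We abbreviate the sum over all rods by

$$
\int d\omega\,F=\sum_{m\ge1}z^m\int dx_2\cdots dx_m\,\omega_m(x)F(x),
$$

where $z$ is $\kappa$ times the fugacity. Until Sec. III D, such expressions are formal power series in $z$.

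### D. Cluster functions of all orders

The rod gas is solved in Appendix B. Its pressure $p$ (in units of $k_BT$) and density $\rho$ satisfy

$$
p=\int d\omega\,e^{-p\ell},\qquad D=1+\int d\omega\,\ell e^{-p\ell},\qquad \rho=z\partial_zp=\frac1D\int d\omega\,m\,e^{-p\ell}. \tag{9}
$$

Let $\Lambda$ be the total length of $\nu$ rods, and set

$$
V(t)=\sum_{\nu\ge0}\frac1{\nu!}\int(d\omega)^\nu\,(t-\Lambda)^\nu\,\mathbf 1[\Lambda>t]. \tag{10}
$$

With $\Delta_r=\sum_{i<j}\delta(x_j-x_i-r)$, the connected pair density is

$$
h(r)=\frac1D\bigg[\int d\omega\,e^{-p\ell}\Delta_r-\int d\omega\,d\omega'\sum_{i,j}e^{-p(\ell+\ell'+t)}V(t)\bigg], \tag{11}
$$

where $t=r-(\ell-x_i)-x_j'$ and primes refer to the second rod. The cluster functions of Ref. [9] are the coefficients in

$$
\rho=\sum_{m\ge1}b_mz^m,\qquad h(r)=\sum_{m\ge2}b_m^{(2)}(r)z^m. \tag{12}
$$

Each is thus a finite sum of explicit integrals.

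For two particles we use $Y=P-c(1+P)\int_0^\infty e^{-cu+ivu}du$ in Eq. (4). With $\tilde r=\sqrt{2\pi}\,r$ and $\tilde c=c/\sqrt{8\pi}$, this gives

$$
b_2^{(2)}(r)=\omega_2(r)=e^{-\tilde r^2}\Big[\frac\eta\kappa-\Big(1+\frac\eta\kappa\Big)\sqrt\pi\,\tilde c\,e^{(\tilde c+\tilde r)^2}\operatorname{erfc}(\tilde c+\tilde r)\Big]. \tag{13}
$$

For $\kappa=\eta=1$ it agrees with Ref. [9]. With $I_j=\int_0^\infty\ell^j\omega_2(\ell)\,d\ell$, the next two orders of Eq. (11) are

$$
b_3^{(2)}(r)=\int\omega_3\Delta_r-r\,\omega_2(r)-2\int_r^\infty\omega_2\,d\ell, \tag{14}
$$

$$
\begin{aligned}
b_4^{(2)}(r)={}&\int\omega_4\Delta_r-\int\omega_3\Big\{\ell\Delta_r+\sum_i\big(\mathbf 1[x_i>r]+\mathbf 1[\ell-x_i>r]\big)\Big\}\\
&+\Big(\frac{r^2}2-I_0r-I_1\Big)\omega_2(r)+\int_r^\infty(3\ell-r-2I_0)\,\omega_2\,d\ell\\
&-\iint_{\ell+\ell'>r}\omega_2(\ell)\,\omega_2(\ell')\,d\ell\,d\ell'.
\end{aligned} \tag{15}
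$$

As a check, consider ideal scalar bosons. The transposition $(13)$ cancels the last two terms of Eq. (14), and the two cycles leave the known result $\sqrt2\,e^{-3\tilde r^2/4}$. Equation (15) satisfies the compressibility sum rule $2\int_0^\infty b_4^{(2)}dr=3b_4$ identically in the rod weights.

## III. APPLICATION TO FINITE RINGS

### A. The short-time formula and its error

Writing $[z^N]$ for the coefficient of $z^N$, define

$$
g_2^{\rm st}=\frac{\mathcal N_{\rm st}}{n^2Z_{\rm st}},\qquad Z_{\rm st}=[z^N]\,e^{pL},\qquad
\mathcal N_{\rm st}=[z^N]\,e^{pL}\big\{\rho^2+h(r)+h(L-r)\big\}. \tag{16}
$$

This is the rational formula of Ref. [9], supplemented by the mirror term $h(L-r)$, which restores the symmetry $r\to L-r$.

Our main estimate involves the quantities

$$
\Theta=2\sum_{W\ge1}e^{-\pi W^2N/n^2},\qquad \epsilon=2\times10^5\,e^{-N\phi(n)},\qquad
\phi(n)=\frac{4\pi}{n^2}-\frac{\pi n^2}{12}-\ln\frac{14.5}{n}. \tag{17}
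$$

*For all $N\ge2$, all $\kappa$, both statistics, $0\le c\le\infty$, and $0\le r\le L$, the conditions $n\le2$ and $\epsilon\le1$ imply*

$$
\big|g_2^{\rm st}(r)-g_2(r)\big|\le\frac{2\Theta}{1-\Theta}\,g_2(r)+\epsilon\,\big[1+g_2(r)\big]. \tag{18}
$$

The proof is in Appendix C. It also shows that omitting the mirror term changes $g_2^{\rm st}$ by at most $\epsilon\,e^{16\pi r/n}$.

The function $\phi$ decreases on $(0,2]$, with $\phi(2)>0.11$. The error therefore vanishes exponentially in $N$ even when $\lambda_T$ is twice the mean particle spacing. For $n\le7/4$ one has $\phi>\pi/n^2$, so the first term sets the rate.

The constants are not optimized. The condition $\epsilon\le1$ holds for all $N\ge2$ at $n\le1$, for $N\ge5$ at $n=3/2$, and for $N\ge108$ at $n=2$.

### B. The leading correction at fixed particle number

The largest terms missing from Eq. (16) are $w=\tau^{\pm1}$, in which each particle moves to the position of its neighbor. They have no crossings and hence do not depend on $c$. With $\chi=\operatorname{tr}C=(\eta/\kappa)^{N-1}$, including them gives

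$$
g_2(r)=\frac{\mathcal N_{\rm st}(r)+2\chi\sum_{j=1}^{N-1}G_j(r)G_{N-j}(L-r)}{n^2\big[Z_{\rm st}+2\chi LG_N(L)/N\big]}+O\big(e^{-\pi L^2/(N-1)}\big) \tag{19}
$$

as $L\to\infty$ at fixed $N$, uniformly in $r$ and $c$ (Appendix C).

The added terms peak at $r=jL/N$, most strongly for $j=1$ and $j=N-1$. Since $Z_{\rm st}\sim L^N/N!$, it follows that

$$
\max_r|g_2-g_2^{\rm st}|\sim\frac{2|\chi|\,N!}{N^2\sqrt{N-1}}\,L^{2-N}e^{-\pi L^2/N}. \tag{20}
$$

The exponent $\pi N/n^2=\pi L^2/N$ in Eq. (18) is therefore sharp. In physical units the small parameter is $N\lambda_T^2/L^2$.

For three scalar bosons, the leading relative correction to $Z$ is $(4/\sqrt3)L^{-2}e^{-\pi L^2/3}$. This is about $2\times10^{-6}$ at $\lambda_T/L=0.3$ and $9\times10^{-3}$ at $\lambda_T/L=0.5$. These are the orders of magnitude of the errors observed in Ref. [9].

### C. Breakdown at large degeneracy

A restriction on $n$ cannot be avoided. Fix $0<c<\infty$ in the LL gas, and take $n_*$ sufficiently large. Appendix D shows that for every large $N$ there is an $L$ with $n_*\le n\le2n_*$ and

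$$
|Z_{\rm st}|\ge e^NZ. \tag{21}
$$

Moreover, at some coupling in $[0,c]$ the formula of Ref. [9] for $g_2(0)$ is either singular or in error by at least $2\pi/(cn_*)$. This happens although $\lambda_T/L$ and $N\lambda_T^2/L^2$ both tend to zero.

### D. The thermodynamic limit

For $|z|\le1/4$ the series for $p$, $\rho$, and $h$ converge for every $c$ and $\kappa$. For positive $z$ in this range, $\rho^2+h(r)$ is the infinite-volume grand-canonical pair density (Appendix C). Inverting $n=\rho(z)$ gives a convergent expansion to all orders in $n$. It begins

$$
\begin{aligned}
g_2(r)={}&1+b_2^{(2)}+\big[b_3^{(2)}-2b_2b_2^{(2)}\big]n\\
&+\big[b_4^{(2)}-3b_2b_3^{(2)}+(5b_2^2-2b_3)b_2^{(2)}\big]n^2+O(n^3).
\end{aligned} \tag{22}
$$

For scalar bosons the first line is the result of Ref. [9]. The second line is fixed by Eqs. (9) and (13)–(15), for all spins and both statistics.

## IV. CONCLUSION AND SUMMARY

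We have reduced the cluster expansion of the pair correlation in one-dimensional contact gases to a hard-rod problem. Equation (11) supplies every cluster function for any repulsion, spin, and statistics. Equation (18) controls the resulting canonical formula for arbitrarily many particles up to $N\lambda_T/L=2$, and Eq. (19) removes its leading error.

We have not located the precise degeneracy at which the rational formula breaks down. Beyond that point Eq. (5) remains exact, although the number of terms needed grows quickly as the temperature is lowered.

## APPENDIX A: THE PROPAGATOR ON THE RING

Let $\mathcal A=\{x_1<\dots<x_N<x_1+L\}$ and $\Pi_j^\pm=(1\pm P_j)/2$. On $\mathcal A$ the Hamiltonian is $-\Delta$. On the wall $x_{j+1}=x_j$, for $j=1,\dots,N$ and $\partial_{N+1}=\partial_1$, the wave function obeys

$$
\Pi_j^-\psi=0,\qquad \Pi_j^+(\partial_{j+1}-\partial_j-c)\psi=0. \tag{A1}
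$$

For $c=\infty$ these are Dirichlet conditions and $Y_j=-1$. Periodicity reads $\psi(x)=C\psi(\tau x)$, with $(\tau x)_j=x_{j+1}$. Let $H^0$ be the self-adjoint operator on $\mathcal A$ without this last condition.

For arbitrary $\beta>0$ and $d_j=x_{w(j)}-y_j$, define

$$
\mathsf K_w(x,y)=\int\frac{d^Nk}{(2\pi)^N}\,e^{-\beta k^2+ik\cdot d}\,Y_w(k). \tag{A2}
$$

At a crossing,

$$
d_i-d_j=(x_{w(i)}-x_{w(j)})+(y_j-y_i)\ge0.
$$

The shift $k\to k+id/2\beta$ therefore moves the argument of every factor $Y$ into the closed upper half-plane. There

$$
Y_j(v)=\frac{v-ic}{v+ic}\,\Pi_j^+-\Pi_j^-
$$

is analytic and has norm at most one. The shift is thus allowed, and

$$
\|\mathsf K_w(x,y)\|\le(4\pi\beta)^{-N/2}e^{-d^2/4\beta}. \tag{A3}
$$

Derivatives of $\mathsf K_w$ add only polynomial factors in $d$. At $y=x$ and $\beta=1/4\pi$ we obtain Eqs. (4) and (6).

We claim that $\mathsf K^0=\sum_{W(w)=0}\mathsf K_w$ is the kernel of $e^{-\beta H^0}$. By Eq. (A3), the sum converges together with its derivatives up to the walls, and it solves the heat equation.

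On wall $j$ the terms $w$ and $s_jw$ have the same exponential. With $v$ the argument in Eq. (3), their sum obeys Eq. (A1) because

$$
\Pi_j^-[1+Y_j(v)]=0,\qquad \Pi_j^+[-iv-c+(iv-c)Y_j(v)]=0.
$$

For the initial condition, take a smooth $f$ with compact support inside $\mathcal A$. As $\beta\to0$, the identity term applied to $f$ tends to $f$. The other terms are bounded by the free evolution of $|f|$, summed over the mirror images of $x$ outside $\mathcal A$. This bound is at most $\sup|f|$ and tends to zero in $L^1$, hence also in $L^2$. Uniqueness of solutions of the heat equation for $H^0$ proves the claim.

The ring kernel is the periodization $\sum_WC^W\mathsf K^0(\tau^Wx,y)=\sum_w\mathsf K_w(x,y)$. Taking its trace gives Eq. (5).

To prove Eq. (7), separate $X=\sum_jx_j/\sqrt N$ from the relative coordinates $\xi$. The conditions (A1) do not involve $X$, so

$$
\mathsf K^0(x,x')=G(X-X')\,\mathsf R(\xi,\xi'),
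$$

where $\mathsf R$ is the kernel of a positive operator. The Cauchy-Schwarz inequality in its eigenfunction expansion gives

$$
|\operatorname{tr}C^W\mathsf R(\tau^W\xi,\xi)|^2\le\operatorname{tr}\mathsf R(\tau^W\xi,\tau^W\xi)\,\operatorname{tr}\mathsf R(\xi,\xi).
$$

The two factors on the right are equal, since $\psi\mapsto C\psi(\tau\,\cdot)$ is a unitary symmetry of $H^0$. As $\tau^W$ shifts $X$ by $WL/\sqrt N$, Eq. (7) follows.

## APPENDIX B: SUMMATION OF THE ROD GAS

The grand partition function of rods in an interval of length $t$ is

$$
U(t)=\sum_{\nu\ge0}\frac1{\nu!}\int(d\omega)^\nu(t-\Lambda)^\nu\,\mathbf 1[\Lambda\le t].
$$

Let $U_\infty$ be the same sum without the indicator, so that $U=U_\infty-V$. With $\hat\omega(s)=\int d\omega\,e^{-s\ell}$, Lagrange's inversion formula gives

$$
U_\infty(t)=\sum_{\nu\ge0}\frac1{\nu!}\,\partial_s^\nu\big[\hat\omega(s)^\nu e^{st}\big]_{s=0}=\frac{e^{pt}}D, \tag{B1}
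$$

with $p$ and $D$ as in Eq. (9).

Consider now the terms of Eq. (5) that have a cut, weighted by $z^N$ and summed over $N$. The origin lies either in a gap or inside a rod, so they contribute

$$
U(L)+\int d\omega\,\ell\,U(L-\ell)=e^{pL}+R_Z
$$

to the partition function, where

$$
R_Z=-V(L)-\int d\omega\,\ell\,V(L-\ell). \tag{B2}
$$

The two marked particles in $\mathcal N$ lie either in one rod or in two. The terms with a cut therefore contribute

$$
\int d\omega\,(\Delta_r+\Delta_{L-r})\,U(L-\ell)+\int d\omega\,d\omega'\sum_{i,j}U(t)U(t').
$$

Here $t$ is as in Eq. (11), and $t'=L-\ell-\ell'-t$ is the other interval between the two rods.

Insert $U=U_\infty-V$. The product $U_\infty(t)U_\infty(t')$ gives $e^{pL}\rho^2$. The terms $\Delta_rU_\infty$ and $-V(t)U_\infty(t')$ give $e^{pL}h(r)$. Their counterparts give $e^{pL}h(L-r)$. What remains is

$$
R_{\mathcal N}=-\int d\omega\,(\Delta_r+\Delta_{L-r})V(L-\ell)+\int d\omega\,d\omega'\sum_{i,j}V(t)V(t'). \tag{B3}
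$$

Thus the terms with a cut equal $Z_{\rm st}+[z^N]R_Z$ and $\mathcal N_{\rm st}+[z^N]R_{\mathcal N}$ exactly.

Appendix C shows that, at each order in $z$, these remainders and the terms without a cut decay faster than any power of $L$. The same holds for $h(L-r)$ at fixed $r$. Hence $p$ and $h$ are, order by order, the infinite-volume pressure and connected pair density. Their coefficients are by definition the cluster functions, which proves Eq. (12).

## APPENDIX C: ERROR ESTIMATES

### 1. Comparison with an ideal gas

For $\theta>0$ and $0<y\le1$, set

$$
G'(d)=\sqrt\theta\,e^{-\pi\theta d^2},\qquad p'=\sqrt\theta\,\mathrm{Li}_{3/2}(y),\qquad \rho'=\sqrt\theta\,\mathrm{Li}_{1/2}(y).
$$

Replacing $K_w$ by $\prod_jG'(d_j)$ in Eq. (5) gives an ideal Bose gas, for which

$$
Z'\le y^{-N}e^{p'L},\qquad \mathcal N'\le2n^2Z'. \tag{C1}
$$

For the first bound, use $Z'\le y^{-N}\prod_{k\ne0}(1-ye^{-k^2/4\pi\theta})^{-1}$ and bound the sum of logarithms by its integral. For the second, note that a state with occupations $N_k$ has the pair density

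$$
L^{-2}\Big(N^2+\Big|\sum_kN_ke^{ikr}\Big|^2-\sum_kN_k^2-N\Big)\le2n^2.
$$

Let $\theta<1$ and $y=1$. By Eqs. (6) and (C1), any collection of terms with $\sum_jd_j^2\ge R^2$ contributes to $Z$ and to $\mathcal N/2n^2$ at most

$$
\theta^{-N/2}\exp\big[\zeta(3/2)\sqrt\theta\,L-\pi(1-\theta)R^2\big]. \tag{C2}
$$

Choosing $\theta=1/2$ and $R=ML$ proves the truncation bound of Sec. II B.

### 2. Bounds on rods and remainders

For $a>0$ and $\theta,y<1$, define

$$
z_0=y\sqrt\theta\,e^{-\pi(1-\theta)a^2},\qquad \alpha=4\pi(1-\theta)a.
$$

The inequality $d^2\ge2a|d|-a^2$ gives

$$
z_0G(d)\le e^{-\alpha|d|/2}\,yG'(d). \tag{C3}
$$

The net number of lines passing over any gap is $W$. When $W=0$, every gap that is not a cut is therefore passed at least twice. So $\sum_j|d_j|\ge2\ell$ in a rod, and $\sum_j|d_j|\ge2L$ for a term with $W=0$ and no cut. By Eqs. (C1) and (C3), the latter terms contribute at most $z_0^{-N}e^{-(\alpha-p')L}$ to $Z$ and to $\mathcal N/2n^2$.

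Let $d|\omega|$ denote $d\omega$ with weights $|\omega_m|$ and $z=z_0$. Fix the positions of $j\ge2$ particles of a rod, including both ends. Summing and integrating $d|\omega|$ over the other particles gives at most

$$
j!\,\rho'^{\,j}e^{-(\alpha-p')\ell}. \tag{C4}
$$

To see this, apply Eq. (C3), allow all permutations, and decompose them into cycles. The cycles that avoid the fixed particles exponentiate to at most $e^{p'\ell}$. The other cycles consist of $j$ chains between fixed particles, which can be arranged in $j!$ ways. Each chain, summed over its length, is at most $\rho'$.

Choose $\sigma,\delta>0$ with $\sigma+\delta\le\alpha-p'$. Integrating Eq. (C4) gives

$$
\begin{aligned}
\Omega\equiv\int d|\omega|\,e^{\sigma\ell}&\le z_0+2\rho'^2/\delta,\\
\int d|\omega|\,\ell e^{\sigma\ell}&\le2\rho'^2/\delta^2,\\
A\equiv\int d|\omega|\,m\,e^{\sigma\ell}&\le z_0+4\rho'^2/\delta+6\rho'^3/\delta^2,\\
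\Gamma\equiv\sup_r\int d|\omega|\,\Delta_re^{\sigma\ell}&\le2\rho'^2+12\rho'^3/\delta+24\rho'^4/\delta^2.
\end{aligned} \tag{C5}
$$

The three terms in the last line correspond to two, one, or none of the marked particles being ends of the rod.

Suppose $\Omega<\sigma$, and put $u=(1-\Omega/\sigma)^{-1}$. Since $s^\nu/\nu!\le\sigma^{-\nu}e^{\sigma s}$ for $s\ge0$, the series (10) taken with absolute values at $z_0$ is at most $ue^{-\sigma t}$. A coefficient of a series with nonnegative terms is at most $z_0^{-N}$ times its value at $z_0$.

Let $Z_0$ and $\mathcal N_0$ be the $W=0$ parts of Eq. (5), and let $E=z_0^{-N}e^{-\sigma L}$. Combining Eqs. (B2) and (B3) with the bound on the uncut terms, we find

$$
\begin{aligned}
|Z_0-Z_{\rm st}|&\le\big[u(1+2\rho'^2/\delta^2)+1\big]E,\\
|\mathcal N_0-\mathcal N_{\rm st}|&\le\big[2u\Gamma+u^2A^2+2n^2\big]E.
\end{aligned} \tag{C6}
$$

### 3. Proof of Eq. (18)

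For $n\le2$ choose

$$
\sqrt\theta=n/6,\quad y=4/5,\quad a=2/n,\quad \delta=n/10,\quad \sigma=\alpha-0.31n.
$$

Since $\mathrm{Li}_{3/2}(4/5)<1.26$ and $\mathrm{Li}_{1/2}(4/5)<2.34$, we have $p'<0.21n$ and $\rho'<0.39n$. Also

$$
z_0=\frac{2n}{15}\,e^{\pi/9-4\pi/n^2}<0.01n,\qquad \alpha=\frac{8\pi}n-\frac{2\pi n}9,\qquad \sigma>10.5.
$$

Equation (C5) then gives $\Omega<6.11$, $u<2.4$, $A<41.7n$, and $\Gamma<63n^2$. The brackets in Eq. (C6) are smaller than $77$ and $1.04\times10^4n^2$, respectively, and

$$
E\le(14.5/n)^Ne^{-4\pi N/n^2}. \tag{C7}
$$

We also need a lower bound on $Z$. Imposing Dirichlet conditions at the origin and at all coincidences raises every eigenvalue. It leaves $\kappa^N$ copies of spinless fermions in a box, whose ground state gives

$$
Z\ge\exp\Big[-\frac{\pi}{4L^2}\sum_{j=1}^Nj^2\Big]\ge e^{-\pi n^2(N+2)/12}.
$$

By Eq. (7), $|Z-Z_0|\le\Theta Z_0$ and $|\mathcal N-\mathcal N_0|\le\Theta\mathcal N_0$, with $\Theta<0.42$. It follows that $E/Z_0<11.6\,e^{-N\phi}$, and so

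$$
|Z_0-Z_{\rm st}|\le0.0045\,\epsilon Z_0,\qquad |\mathcal N_0-\mathcal N_{\rm st}|\le0.61\,\epsilon\,n^2Z_0.
$$

Put $g^0=\mathcal N_0/n^2Z_0$. Then $|g^0-g_2|\le2\Theta g_2/(1-\Theta)$, and in particular $g^0\le2.45g_2$. For $\epsilon\le1$,

$$
|g_2^{\rm st}-g^0|\le\frac{0.61+0.0045\,g^0}{0.9955}\,\epsilon\le\epsilon(1+g_2).
$$

This proves Eq. (18).

The mirror term $e^{pL}h(L-r)$ has the form of Eq. (B3), with one factor $V$ replaced by $U_\infty(s)$ at an argument $s\le r$. For such $s$ we have $|s-\Lambda|\le2r-s+\Lambda$, so $U_\infty(s)$ is majorized by $ue^{2\sigma r-\sigma s}$. The same estimates, with $\sigma\le8\pi/n$, bound its effect on $g_2^{\rm st}$ by $\epsilon\,e^{16\pi r/n}$.

### 4. Proof of Eq. (19)

If $W=1$ and $w\ne\tau$, some $j$ has $w(j)\le j$, and thus $d_j\le0$. The other displacements add up to at least $L$, so $\sum_jd_j^2\ge L^2/(N-1)$. The same holds for $W=-1$ with $w\ne\tau^{-1}$. For $|W|\ge2$ we have $\sum_jd_j^2\ge4L^2/N$, which is larger. Equation (C2) with $\theta=L^{-2}$ bounds all these terms by $O(L^Ne^{-\pi L^2/(N-1)})$.

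The term $w=\tau$ has the weight $\chi\prod_jG(d_j)$ on the region $d_j>0$, $\sum_jd_j=L$. Dropping the conditions $d_j>0$ adds ideal-gas terms that obey the same bound. The Gaussian integrals then give $\chi LG_N(L)/N$ in $Z$ and $\chi\sum_jG_j(r)G_{N-j}(L-r)$ in $\mathcal N$. The term $\tau^{-1}$ doubles these.

The $W=0$ errors are smaller still, by Eqs. (C6) and (C7). Finally, $Z_{\rm st}$ is a polynomial in $L$ with leading term $L^N/N!$, and its coefficients are bounded uniformly in $c$ by Eq. (6). Dividing by it gives Eq. (19).

### 5. Convergence in infinite volume

Choose $\theta=y=1/2$, $a=0.4$, $\delta=0.8$, and $\sigma=1.27$. Then

$$
1/4<z_0<0.275,\qquad \alpha>2.513,\qquad p'<0.442,\qquad \rho'<0.571,
$$

so $\Omega<1.1<\sigma$.

For $|z|\le z_0$, Rouché's theorem shows that $s=\hat\omega(s)$ has exactly one root $p$ in $|s|<\sigma$. This root is simple, so $D\ne0$, and it satisfies $|p|\le\Omega$. By Eq. (C5), Eq. (11) is analytic in $z$. It decays as $e^{-(\sigma-\Omega)r}$, because $\ell\ge r$ in its first term and $\ell+\ell'+t\ge r$ in its second.

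Now sum over $N$ at $0<z\le1/4$. The remainders $R_Z$ and $R_{\mathcal N}$ are $O(e^{-\sigma L})$. Every uncut term has $\sum_j|d_j|\ge L$. By Eqs. (C1) and (C3), these terms sum to $O(e^{-(\alpha/2-p')L})$, which also vanishes. The grand partition function is at least one, so the pair density tends to $\rho^2+h(r)$.

## APPENDIX D: FAILURE AT LARGE DEGENERACY

A real polynomial of degree $N$ with leading coefficient $1/N!$ reaches the modulus $2(J/4)^N/N!$ somewhere on any interval of length $J$. This is Chebyshev's inequality. Applied to $Z_{\rm st}$ on $N/2n_*\le L\le N/n_*$, and with $N!\le N^N$, it gives

$$
\max_L|Z_{\rm st}|\ge(8n_*)^{-N}. \tag{D1}
$$

Rescaling the ring to unit length shows that every eigenvalue of $H$ decreases with $L$. It therefore suffices to bound $Z$ at $L=N/n_*$.

Indicating the coupling by a subscript, we have $H_c=(H_0+H_{2c})/2\ge(H_0+E_{2c})/2$, where $E_{2c}$ is the ground-state energy. Equation (C1) with $\theta=2$ and $y=1$ then yields

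$$
\ln Z\le\sqrt2\,\zeta(3/2)\,N/n_*-\beta E_{2c}/2.
$$

By Ref. [2], $E_{2c}/N\to n_*^2e(2c/n_*)$ as $N\to\infty$, where $e(\gamma)/\gamma\to1$ as $\gamma\to0$. The bound on $N^{-1}\ln Z$ thus behaves as $-\beta cn_*$ for large $n_*$. It eventually lies below $-\ln(8n_*)-2$, and with Eq. (D1) this proves Eq. (21).

The Hellmann-Feynman theorem gives $\partial_c\ln Z=-\beta Nn\,g_2(0)$. Its infinite-volume form, $\partial_cp=-\beta[\rho^2+h(0)]$, holds order by order in $z$. The same relation therefore connects $Z_{\rm st}$ with Eq. (16) taken without the mirror term.

At $c=0$ we have $0<Z_{\rm st}\le Z$, since $Z_{\rm st}$ omits only positive winding cycles. If $Z_{\rm st}$ vanishes at some coupling in $[0,c]$, the approximation is singular there. Otherwise we integrate the two relations over the coupling and use Eq. (21). The error in $g_2(0)$ must then reach $1/(\beta cn)\ge2\pi/(cn_*)$ somewhere in $[0,c]$.
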